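\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\bigO}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\score}{\textsc{Score}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof for Row Sampling in the\\ Sliding Window and Online Models}
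\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Drineas, Musco, Musco, Upadhyay, Woodruff, and Zhou (FOCS 2020) showed that a single row sampling scheme maintains spectral approximations, projection-cost preservations, and $\ell_1$-subspace embeddings over a sliding window. We give a short proof of its accuracy and space guarantees for all three problems, based on two observations. First, repeated adaptive resampling has no more error, in the convex order, than one round of independent sampling. Second, every surviving row multiplies a suitable volume by a fixed factor, so the survivors can be counted without any probabilistic argument. The only concentration inequality we use is Bernstein's inequality for independent matrices. The proof saves a logarithmic factor in two of the three bounds, and it covers the corresponding online algorithms as a special case.
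\end{abstract}

\section{Introduction}
In many data streams, old updates stop being relevant. The \emph{sliding window model}~\cite{DGIM02} captures this by asking about the last $W$ updates only, while allowing much less than $W$ space. When the updates are rows $r_1,\ldots,r_n\in\R^d$, a natural summary of the window is a small set of its rescaled rows. Braverman et al.~\cite{BDM20} found a simple way to maintain such a set. Whenever a row arrives, they sweep through the stored rows from newest to oldest and resample each according to its importance relative to the newer ones.

The analysis is harder than the algorithm. A row may be resampled many times, with probabilities that depend on earlier coin tosses, and each problem needs its own bound on the number of survivors. We give short arguments for both points. Given a matrix $A$ with $d$ columns and $\eps\in(0,1)$, we seek a matrix $M$ of few rescaled rows of $A$ with one of the following guarantees.

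\paragraph{Spectral Approximation.} We require $(1-\eps)A^\top A\preceq M^\top M\preceq(1+\eps)A^\top A$.

\paragraph{Low-Rank Approximation/Projection-Cost Preservation.} Given an integer $k\ge1$, we require
\[(1-\eps)\norm{A-AP}_F^2\le\norm{M-MP}_F^2\le(1+\eps)\norm{A-AP}_F^2\]
for every orthogonal projection $P$ of rank at most $k$.

\paragraph{$\ell_1$-Subspace Embedding.} We require $(1-\eps)\norm{Ax}_1\le\norm{Mx}_1\le(1+\eps)\norm{Ax}_1$ for all $x\in\R^d$.

\subsection{Our Contributions}\label{sec:contrib}
A \emph{block} is a matrix formed by at most $W$ consecutive rows of the stream. For a nonzero block $A$, let $\sigma(A)$ be the least nonzero singular value of any suffix of $A$. The condition numbers of the stream are
\[\kappa=\max_A\frac{\norm{A}_2}{\sigma(A)},\qquad \kappa_F=\max_A\frac{\norm{A}_F}{\sigma(A)},\]
each replaced by $2$ if it is smaller. We prove the main result of \cite{BDM20}, which is Framework~1.2 there (Theorems 2.6, 2.12, and 4.9), in the following form.

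\begin{theorem}[Row Sampling in the Sliding Window Model]\label{thm:main}
Let $\eps\in(0,1)$. With the appropriate score function and with high probability, Algorithm~\ref{alg:main} maintains, at all times and for every suffix of the current window:
\begin{enumerate}
\item a spectral approximation, while storing $\bigO{\frac{d}{\eps^2}\log n\log\kappa}$ rows;
\item a rank $k$ projection-cost preservation, while storing $\bigO{\frac{k}{\eps^2}\log n\log\kappa_F}$ rows;
\item an $\ell_1$-subspace embedding, while storing $\bigO{\frac{d^2}{\eps^2}\log n\log(n\kappa)}$ rows.
\end{enumerate}
\end{theorem}

The first bound equals that of \cite{BDM20}. The second has one logarithm of the condition number where theirs has two. The third improves their $\bigO{\frac{d^2}{\eps^2}\log^2n\log(\kappa'nd)}$, where $\kappa'\ge\kappa$ is a condition number over all subsets of rows. The algorithm does not need to know any condition number, and taking $W=n$ lets the window be chosen at query time. The same bounds hold in the online model (Corollary~\ref{cor:online}).

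Three points in the statement of \cite{BDM20} need comment.

\paragraph{The Condition Number.} The largest and smallest singular values must be allowed to come from different blocks, as they do in the bound of \cite{CMP16} on which \cite{BDM20} relies. Otherwise every stream with $d=1$ has condition number $1$. Yet on the rows $c_i4^{-i}$, $i\le W$, with $c_i\in\{1,2\}$, followed by zeros, the answers reveal every $c_i$, so $\Omega(W)$ bits are needed. The same reading applies to $\kappa'$.

\paragraph{The Frobenius Norm in Item 2.} The bound in \cite{BDM20} is printed as $\bigO{\frac{k}{\eps^2}\log n\log^2\kappa}$. Its proof pays one factor for the number of times the optimal projection cost doubles as a suffix grows, and this number is governed by $\log\kappa_F$, not $\log\kappa$. The algorithm itself requires this. On the rows of $I_n$ with $W=n$, where $\kappa=2$, it keeps order $\frac{k}{\eps^2}\log^2n$ rows for fixed $k$ and $\eps$. We therefore state item~2 with $\kappa_F$. Since $\kappa_F\le\sqrt d\,\kappa$, it also gives the printed bound with $\kappa$ whenever $\log d=\bigO{\log^2\kappa}$.

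\paragraph{Running Time.} Framework~1.2 describes the first two algorithms as running in nearly input sparsity time, although Theorems 2.6 and 2.12 make no claim about time. In Section~\ref{sec:pcp} we obtain input sparsity time up to a logarithmic factor and a polynomial cost per batch of rows. That cost is amortized away if a polynomial buffer is allowed. The discussion in \cite{BDM20} omits the cost per batch and uses no larger buffer. We do not prove that stronger assertion.

\subsection{Overview of Our Techniques}
\paragraph{Accuracy by Comparison with Independent Sampling.}
The analysis in \cite{BDM20} combines matrix and scalar Freedman inequalities with an induction on the sampling probabilities. The closest general tool is the resparsification game of Kyng, Pachocki, Peng, and Sachdeva~\cite{KPPS17}. They couple the process with exponential variables, bound its quadratic variation by a matrix Chernoff bound, and then apply the matrix Freedman inequality; see also \cite{CLV16}. More recently, Goranci et al.~\cite{GKG26} analyzed online sampling, even on adaptive streams, through a new Freedman-type inequality.

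We follow \cite{CMP16,KPPS17} in stopping at the first failure, but we need no martingale concentration. Until that failure the weights stay in a fixed box and move one coordinate at a time. Rounding them to a vertex of the box at the end can only increase the expected value of a convex error, and the result is exactly an independent sample (Lemma~\ref{lem:compare}). Convex comparisons of this kind go back to Hoeffding~\cite{Hoe63}. Our potential is the multilinear extension, familiar from pipage rounding~\cite{CCPV11}, and Harvey and Olver~\cite{HO14} used related potentials to transfer matrix concentration to dependent rounding.

\paragraph{Space by Volume Growth.}
Instead of summing the scores of all rows and applying a tail bound, we look only at the survivors. After rescaling, each has a large score relative to the newer survivors, so it increases a volume by a fixed factor. Woodruff and Yasuda~\cite{WY22} count the rows of a deterministic $\ell_\infty$ coreset in a similar way. For spectral approximation, the volume is the determinant, as in Cohen, Musco, and Pachocki~\cite{CMP16}.

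\emph{Low-Rank Approximation.} We use the $2k$-th elementary symmetric polynomial of the eigenvalues, the normalizing constant of volume sampling~\cite{DRVW06}. A counting inequality of Guruswami and Sinop~\cite{GS12} shows that it follows the changing regularization on its own, so the doubling phases of \cite{BDM20} disappear. The sufficient conditions for projection-cost preservation are essentially those of Cohen, Musco, and Musco~\cite{CMM17}; see also \cite{MM20}. We prove their sufficiency in a few lines, with no cross terms to estimate.

\emph{$\ell_1$-Subspace Embedding.} We use the volume of the zonotope generated by the rows. Braverman et al.\ considered a volume argument, but did not find one and used a recursive reweighting instead. Woodruff and Yasuda~\cite{WY23} simplified that step with online Lewis weights and already saved the same logarithmic factor in the sum of the scores. With a different algorithm, combining Lewis weight sampling with merge-and-reduce, they also reduced $d^2$ to $d$ at the cost of further logarithms. Our argument uses neither tool.

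\subsection{Organization and Open Questions}
Section~\ref{sec:framework} analyzes the framework and applies it to the first two problems. Section~\ref{sec:l1} treats $\ell_1$, and Section~\ref{sec:online} the online model. We do not revisit the deterministic algorithms of \cite{BDM20}, or their applications to subset selection and PCA. Our comparison needs a box that is fixed in advance, and it would be interesting to find a version for the adaptive streams of \cite{GKG26}.

\subsection{Preliminaries}
The stream is fixed in advance and $n\ge2$. Zero rows only advance the clock: they are never stored and are left out of all sums. We write $\circ$ for vertical concatenation, $H^\dagger$ for the pseudoinverse, and $H^{\dagger/2}$ for its square root. ``With high probability'' means with probability at least $1-\delta$, where $\delta=n^{-c}$ for any desired constant $c$. By rescaling $\eps$, we may assume $\eps\le\frac1{12}$ and prove each guarantee with error $\bigO{\eps}$.

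We use the conventions $0/0=0$ and $z/0=\infty$ for $z>0$. For $H\succeq0$ and a row $b$, the quantity $\sup_x (bx)^2/x^\top Hx$ equals $bH^\dagger b^\top$ if $b^\top\in\range(H)$, and is infinite otherwise. In the first case, if all nonzero eigenvalues of $H$ are at least $\mu/2>0$, then diagonalizing $H$ gives
\begin{equation}\label{eq:reg}
b(H+\mu I)^{-1}b^\top\ge\tfrac13\,bH^\dagger b^\top .
\end{equation}

\begin{theorem}[Matrix Bernstein Inequality \cite{Tro12}]\label{thm:bernstein}
Let $Y_i$ be finitely many independent symmetric $D\times D$ matrices with $\Ex Y_i=0$, $\norm{Y_i}_2\le L$, and $\sum_i\Ex Y_i^2\preceq vI$. Then for all $u>0$,
\[\Pr\Big[\Big\|\sum_iY_i\Big\|_2\ge u\Big]\le2D\exp\Big(-\frac{u^2}{2v+2Lu/3}\Big).\]
\end{theorem}

\section{Row Sampling Framework for the Sliding Window Model}\label{sec:framework}
Each problem is specified by an exponent $p$ and a function $N_M$ attached to every matrix $M$:
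\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}\hline
Problem & $p$ & $N_M(x)$\\\hline\hline
Spectral approximation & $2$ & $\norm{Mx}_2^2$\\\hline
Projection-cost preservation & $2$ & $\norm{Mx}_2^2+\lambda(M)\norm{x}_2^2$\\\hline
$\ell_1$-subspace embedding & $1$ & $\norm{Mx}_1$\\\hline
\end{tabular}
\end{center}
Here $\lambda(M)=\frac1k\min_P\norm{M-MP}_F^2$, where $P$ ranges over orthogonal projections of rank at most $k$. In all three cases $N_B\le N_A$ whenever $B$ consists of rows of $A$. Define
\[\score(a,M)=\sup_{x}\frac{|ax|^p}{N_M(x)}.\]
This is the leverage score, the ridge leverage score, or the $\ell_1$ sensitivity of $a$ relative to $M$. For weights $w\ge0$, let $A_w$ be the matrix with rows $w_i^{1/p}a_i$. Algorithm~\ref{alg:main} is, up to minor details, that of \cite{BDM20}. We call one execution of its inner loop a \emph{sweep}.

\begin{algorithm}[ht]
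\caption{Row sampling in the sliding window model, with oversampling parameter $\alpha$}\label{alg:main}
\begin{algorithmic}[1]
\For{$t=1,\ldots,n$}
\State Store $r_t$ with weight $w_t\gets1$, and delete $r_{t-W}$ if it is stored.
\State $M\gets\emptyset$
\For{each stored row $r_i$, from newest to oldest}
\State $\pi\gets\min\big(1,\ \alpha\cdot\score(w_i^{1/p}r_i,M)\big)$
\State With probability $\pi$, set $w_i\gets w_i/\pi$ and then $M\gets (w_i^{1/p}r_i)\circ M$.
\State Otherwise, set $w_i\gets0$ and discard $r_i$.
\EndFor
\State For any suffix $A$ of the window, report $A_w$ without its zero rows.
\EndFor
\end{algorithmic}
\end{algorithm}

To treat the three problems together, we express the error on a block as the norm of a matrix sum. These matrices appear only in the analysis.

\begin{definition}[Certificate]
A \emph{certificate} for a block $A$ assigns to each row $a_i$ a positive semidefinite matrix $X_i$, all of one dimension, such that $\sum_iX_i\preceq I$, $\norm{X_i}_2\le\score(a_i,A)$, and, for all $w\ge0$,
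\[\err_A(w):=\Big\|\sum_i(w_i-1)X_i\Big\|_2\le\eps\quad\Longrightarrow\quad N_{A_w}\le2N_A.\]
\end{definition}

For each problem we will construct certificates for which $\err_A(w)\le\eps$ also implies the desired guarantee. The next lemma takes care of all the dependence between coin tosses.

\begin{lemma}[Comparison with Independent Sampling]\label{lem:compare}
Let $q_i\in(0,1]$, and let $w^{(0)},\ldots,w^{(T)}$ be a martingale in the box $\prod_i[0,1/q_i]$ that starts at the all-ones vector. Suppose each step changes at most one coordinate, chosen before the step. Let $\xi$ have independent coordinates, with $\xi_i=1/q_i$ with probability $q_i$ and $\xi_i=0$ otherwise. Then $\Ex\,\varphi(w^{(T)})\le\Ex\,\varphi(\xi)$ for every convex function $\varphi$.
\end{lemma}
\begin{proof}
Given $w$ in the box, round each coordinate independently, to $1/q_i$ with probability $q_iw_i$ and to $0$ otherwise. Let $\Phi(w)$ be the expected value of $\varphi$ at the rounded vector. Jensen's inequality gives $\varphi\le\Phi$. The function $\Phi$ is affine in each coordinate separately, so no step changes its expectation. Hence $\Ex\,\varphi(w^{(T)})\le\Ex\,\Phi(w^{(T)})=\Phi(w^{(0)})=\Ex\,\varphi(\xi)$.
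\end{proof}

\begin{lemma}[Accuracy on All Blocks]\label{lem:accuracy}
Fix a certificate of dimension at most $D$ for every block, and let $\alpha=20\eps^{-2}\ln(n^3D/\delta)$. With probability at least $1-\delta$, after every sweep, every suffix $A$ of the window satisfies $\err_A(w)\le\eps$. This remains true if the algorithm adaptively chooses larger probabilities $\pi\le1$.
\end{lemma}
\begin{proof}
Regard the sweep at time $t$ as a sequence of steps $(t,t),(t,t-1),\ldots$, one for each index in the window, where step $(t,j)$ resamples $r_j$ if it is stored and otherwise does nothing. Say that step $(t,j)$ \emph{fails} if, just after it, the block $r_j\circ\cdots\circ r_t$ has error greater than $\eps$. The rest of the sweep does not touch this block. There are at most $n^2$ steps, so it suffices to show that each is the first to fail with probability at most $\delta/n^2$.

Fix $(t,j)$, let $A=r_j\circ\cdots\circ r_t$, and put
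\[s_i=\score(r_i,A),\qquad q_i=\min(1,\alpha s_i/2).\]
Give each row of $A$ weight $1$ before it arrives, and stop the algorithm just after step $(t,j)$ or the first failure, whichever is earlier. No row of $A$ expires during this time. The weights of $A$ therefore form a martingale that changes one coordinate per step.

We claim that $w_i\le1/q_i$ throughout. When a step $(t',i)$ resamples a row of $A$, we have $M=B_w$ for $B=r_{i+1}\circ\cdots\circ r_{t'}$. Either $B$ is empty or step $(t',i+1)$ has just succeeded, so $N_M\le2N_B\le2N_A$. Thus $\pi\ge\min(1,\alpha w_is_i/2)$. The new weight is at most $\max(w_i,2/(\alpha s_i))$, and the claim follows by induction. So Lemma~\ref{lem:compare} applies.

For the independent weights $\xi$, let $Y_i=(\xi_i-1)X_i$. If $q_i=1$ then $Y_i=0$. Otherwise $\norm{X_i}_2/q_i\le2/\alpha$, so $\norm{Y_i}_2\le2/\alpha$ and $\Ex Y_i^2\preceq X_i^2/q_i\preceq(2/\alpha)X_i$. Hence $\err_A(\xi)\le2n/\alpha$ always, and Theorem~\ref{thm:bernstein} with $L=v=2/\alpha$ gives
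\[\Pr[\err_A(\xi)\ge\eps/2]\le2De^{-\alpha\eps^2/20}=2\delta/n^3.\]
The function $\varphi=\max(0,\err_A-\eps/2)$ is convex. If $(t,j)$ is the first step to fail, then the stopped weights $w$ have $\varphi(w)>\eps/2$. By Markov's inequality and Lemma~\ref{lem:compare}, this has probability at most
\[\frac2\eps\,\Ex\,\varphi(w)\le\frac2\eps\,\Ex\,\varphi(\xi)\le\frac2\eps\cdot\frac{2n}{\alpha}\cdot\frac{2\delta}{n^3}\le\frac{\delta}{n^2}.\qedhere\]
\end{proof}

\paragraph{Counting the Survivors.}
From now on we condition on the event of Lemma~\ref{lem:accuracy}. Fix the end of a sweep, let $A$ be the window, and let $\sigma=\sigma(A)$. List the stored rescaled rows as $b_1,\ldots,b_m$, newest first, and let $M_j$ consist of the first $j$ of them. Then $M_j=(B_j)_w$ for a suffix $B_j$ of $A$ with error at most $\eps$. Rescaling a survivor divides its score by $\pi$, and $\pi$ is at most $\alpha$ times that score, so
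\begin{equation}\label{eq:large}
\score(b_{j+1},M_j)\ge1/\alpha\qquad(0\le j<m).
\end{equation}
For each problem we will find volumes $0<\Psi_0\le\cdots\le\Psi_m\le\Gamma^\rho\,\Psi_0$ such that $\Psi_{j+1}\ge(1+\frac1{3\alpha})\Psi_j$ for all but at most $\rho$ indices $j$. Since $\ln(1+\frac1{3\alpha})\ge\frac1{4\alpha}$, this yields
\begin{equation}\label{eq:count}
m\le\rho+4\alpha\rho\ln\Gamma.
\end{equation}
At most $m+1$ rows are stored during the following sweep, so it suffices to bound $m$.

\subsection{$\ell_2$-Subspace Embedding}
\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
For a block $B$ with rows $a_i$, let $H=B^\top B$ and $X_i=H^{\dagger/2}a_i^\top a_iH^{\dagger/2}$, restricted to the row space of $B$. Then $\sum_iX_i=I$ and $\norm{X_i}_2=\score(a_i,B)$, and $\err_B(w)\le\eps$ says exactly that $B_w$ is a spectral approximation of $B$. This is a certificate of dimension at most $n$, so Lemma~\ref{lem:accuracy} gives correctness with $\alpha=\bigO{\eps^{-2}\log n}$.

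To count the survivors, let $\Psi_j=\det(M_j^\top M_j+\sigma^2I)$. Since $M_j$ approximates $B_j$, the nonzero eigenvalues of $M_j^\top M_j$ lie in $[\sigma^2/2,\,2\norm{A}_2^2]$. In particular $\Psi_m\le(1+2\kappa^2)^d\,\Psi_0$. For all but at most $d$ indices, $b_{j+1}$ lies in the row space of $M_j$. For these indices, the matrix determinant lemma, \eqref{eq:reg}, and \eqref{eq:large} give
\[\Psi_{j+1}/\Psi_j=1+b_{j+1}(M_j^\top M_j+\sigma^2I)^{-1}b_{j+1}^\top\ge1+\frac1{3\alpha}.\]
By \eqref{eq:count}, $m=\bigO{\alpha d\log\kappa}$.
\end{proof}

\subsection{Low-Rank Approximation}\label{sec:pcp}
We first construct the certificate. Write $c_B(P)=\norm{B-BP}_F^2$ for the cost of a projection $P$.

\begin{lemma}[Certificate for Projection Costs]\label{lem:pcp}
Every block $B$ has a certificate of dimension at most $n+1$ such that, if $\err_B(w)\le\eps$, then $|c_{B_w}(P)-c_B(P)|\le6\eps\,c_B(P)$ for all projections $P$ of rank at most $k$. If also $\rank(B)\le k$, then $B_w$ is a spectral approximation of $B$.
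\end{lemma}
\begin{proof}
Let $\lambda=\lambda(B)$ and $H=B^\top B+\lambda I$. Let $P_*$ be an optimal projection and $T=I-P_*$, so that $\norm{BT}_F^2=k\lambda$. Take the block diagonal matrices
\[X_i=H^{\dagger/2}a_i^\top a_iH^{\dagger/2}\ \oplus\ \frac{\norm{a_iT}_2^2}{2k\lambda},\]
where the first part is restricted to the row space of $B$ and the second is $0$ if $\lambda=0$. Then $\sum_iX_i\preceq I$, and the first part has norm $\score(a_i,B)$. The second part is at most this score, because $x=Ta_i^\top$ satisfies $a_ix=\norm{x}_2^2$ and $N_B(x)\le(k\lambda+\lambda)\norm{x}_2^2\le2k\lambda\norm{x}_2^2$.

Suppose $\err_B(w)\le\eps$, and let $E=B_w^\top B_w-B^\top B$. The two parts give
\[-\eps H\preceq E\preceq\eps H,\qquad|\tr(ET)|\le2\eps k\lambda.\]
For $\lambda=0$ this proves the last claim. In general, every projection $U$ of rank at most $k$ has $|\tr(EU)|\le\eps\tr(HU)\le\eps(\norm{BU}_F^2+k\lambda)$. Given $P$, let $Q$ project onto $\range(P)+\range(P_*)$. Then
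\[I-P=T+(Q-P)-(Q-P_*),\]
and $Q-P\preceq I-P$ and $Q-P_*\preceq T$ are projections of rank at most $k$. Therefore
\[|c_{B_w}(P)-c_B(P)|=|\tr(E(I-P))|\le2\eps k\lambda+\eps(c_B(P)+k\lambda)+2\eps k\lambda\le6\eps\,c_B(P),\]
using $k\lambda\le c_B(P)$. In particular $\lambda(B_w)\le(1+6\eps)\lambda$, so $N_{B_w}\le(1+7\eps)N_B\le2N_B$.
\end{proof}

Next we replace the determinant. Let $e_r(G)$ be the $r$-th elementary symmetric polynomial of the eigenvalues of $G$. It equals the sum of the $r\times r$ principal minors of $G$ in any orthonormal basis.

\begin{lemma}[Growth of $e_{2k}$]\label{lem:esym}
Let $G$ be positive definite with eigenvalues $g_1\ge\cdots\ge g_d$, where $d\ge2k$, and let $\tau=\frac1k\sum_{i>k}g_i$. For every row $b$,
\[e_{2k}(G+b^\top b)\ge\big(1+b(G+\tau I)^{-1}b^\top\big)\,e_{2k}(G).\]
\end{lemma}
\begin{proof}
Work in an eigenbasis of $G$, where $b=(\beta_1,\ldots,\beta_d)$, and let $g_{-\ell}$ be the list of eigenvalues without $g_\ell$. The principal minor of $G+b^\top b$ on a set $S$ is $(1+\sum_{\ell\in S}\beta_\ell^2/g_\ell)\prod_{i\in S}g_i$. Summing over $|S|=2k$ gives
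\[e_{2k}(G+b^\top b)=e_{2k}(G)+\sum_\ell\beta_\ell^2\,e_{2k-1}(g_{-\ell}).\]
Every set of $2k$ indices contains at least $k$ indices greater than $k$. Comparing monomials, we get $k\,e_{2k}(g_{-\ell})\le\big(\sum_{i>k}g_i\big)e_{2k-1}(g_{-\ell})$. Hence
\[e_{2k}(G)=g_\ell\,e_{2k-1}(g_{-\ell})+e_{2k}(g_{-\ell})\le(g_\ell+\tau)\,e_{2k-1}(g_{-\ell}).\]
Substituting this lower bound for $e_{2k-1}(g_{-\ell})$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
Lemmas~\ref{lem:accuracy} and~\ref{lem:pcp} give correctness with $\alpha=\bigO{\eps^{-2}\log n}$. To count the survivors, we may assume $d\ge2k$, since appending zero columns changes no score. Let
\[H_j=M_j^\top M_j+\lambda(M_j)I,\qquad G_j=M_j^\top M_j+\frac{\sigma^2}{d}I,\qquad\Psi_j=e_{2k}(G_j).\]

The nonzero eigenvalues of $H_j$ are at least $\sigma^2/(2k)$. Indeed, if $\rank(B_j)>k$ then $\lambda(M_j)\ge\lambda(B_j)/2\ge\sigma^2/(2k)$. Otherwise $\lambda(M_j)=0$ and $M_j$ is a spectral approximation of $B_j$. Moreover, $b_{j+1}^\top\notin\range(H_j)$ only if $\rank(M_j)\le k$ and $b_{j+1}$ raises the rank, which happens at most $k+1\le2k$ times.

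For $G=G_j$, Lemma~\ref{lem:esym} has $\tau=\lambda(M_j)+\frac{(d-k)\sigma^2}{dk}$, so $G_j+\tau I=H_j+\frac{\sigma^2}{k}I$. Thus $\Psi_j$ never decreases, and by \eqref{eq:reg} and \eqref{eq:large} it grows by a factor of at least $1+\frac1{3\alpha}$ at all but $2k$ indices. Finally, the guarantee for $P=0$ gives $\tr G_m\le2\norm{A}_F^2+\sigma^2$, and
\[\Psi_0=\binom{d}{2k}\Big(\frac{\sigma^2}{d}\Big)^{2k}\ge\Big(\frac{\sigma^2}{2k}\Big)^{2k},\qquad\Psi_m\le\frac{(\tr G_m)^{2k}}{(2k)!}\le\Big(\frac{3\tr G_m}{2k}\Big)^{2k}.\]
So \eqref{eq:count} applies with $\rho=2k$ and $\Gamma=3(1+2\kappa_F^2)$, giving $m=\bigO{\alpha k\log\kappa_F}$.
\end{proof}

\paragraph{Running Time.}
As in \cite{BDM20}, the algorithms of items 1 and 2 can be batched and can use estimated scores. Skipping a sweep amounts to taking $\pi=1$, which Lemma~\ref{lem:accuracy} allows. Overestimating scores by a factor of at most $4$ is also allowed, and only replaces $\alpha$ by $4\alpha$ in \eqref{eq:large}.

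Let $\bar m$ be the resulting bound on the number of survivors, and write $N_M(x)=x^\top Hx$. During a sweep, $M$ changes at most $\bar m$ times. After each change, spend $\poly(\bar m,d)$ arithmetic operations to compute a Gaussian vector $z\in\ker H$ and the matrix $H^{\dagger/2}\Pi$, where $\Pi$ is a fresh normalized Gaussian matrix with $\bigO{\log n}$ columns~\cite{SS11}. For a row $a$ not yet visited, the score is infinite exactly when $az\ne0$, almost surely. Otherwise $\|aH^{\dagger/2}\Pi\|_2^2$ is within a factor $2$ of the score with high probability, and we use twice this value. Each row thus costs $\bigO{\nnz(a)\log n}$, where $\nnz$ counts nonzero entries.

Sweeping once every $\ell$ arrivals therefore stores at most $\bar m+\ell$ rows and takes total time
\[\bigO{\nnz(r_1\circ\cdots\circ r_n)\log n+n}+(1+n/\ell)\poly(\bar m,d).\]
The choice $\ell=\bar m$ preserves the space bound. A sufficiently large $\ell=\poly(\bar m,d)$ reduces the last term to $\bigO{n}+\poly(\bar m,d)$.

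\section{$\ell_1$-Subspace Embeddings}\label{sec:l1}
Here the certificate is the usual net argument~\cite{Sch87}, written with diagonal matrices. The role of the matrix determinant lemma is played by the following fact.

\begin{lemma}[Growth of Volume]\label{lem:segment}
Let $K\subset\R^d$ be an origin-symmetric convex body of row vectors, with support function $h(x)=\max_{y\in K}yx$. For every nonzero row $b$ and every $x\ne0$,
\[\vol(K+[-b,b])\ge\Big(1+\frac{|bx|}{h(x)}\Big)\vol(K).\]
\end{lemma}
\begin{proof}
A line parallel to $b$ that meets $K$ does so in a segment $[y,y+\ell b]$, and $\ell\,|bx|\le2h(x)$. Adding $[-b,b]$ increases $\ell$ to $\ell+2\ge\ell\,(1+|bx|/h(x))$. Integrate over all such lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
Give the row space of a block $B$ the norm $\norm{Bx}_1$, and let $\mathcal N$ be an $\eps$-net of its unit sphere with at most $(3/\eps)^d$ points. Put $X_i=\diag(|a_ix|:x\in\mathcal N)$. Then $\sum_iX_i=I$ and $\norm{X_i}_2\le\score(a_i,B)$.

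If $\err_B(w)\le\eps$, then $\norm{B_wx}_1\in[1-\eps,1+\eps]$ on $\mathcal N$. The maximum $\Lambda$ of $\norm{B_wx}_1$ on the sphere then satisfies $\Lambda\le1+\eps+\eps\Lambda$, so $\Lambda\le1+3\eps$. The minimum is at least $1-\eps-\eps\Lambda\ge1-3\eps$. Both $B$ and $B_w$ vanish on the orthogonal complement of the row space, so $B_w$ is an $\ell_1$-subspace embedding with error $3\eps$. Hence the $X_i$ form a certificate, and Lemma~\ref{lem:accuracy} gives correctness. If $\eps<1/n$, the claimed space bound holds even when all rows are stored. Otherwise $\alpha=\bigO{d\eps^{-2}\log n}$.

To count the survivors, let $K_0$ be the Euclidean ball of radius $\sigma$, let $K_{j+1}=K_j+[-b_{j+1},b_{j+1}]$, and let $\Psi_j=\vol(K_j)$. The support function of $K_j$ is
\[h_j(x)=\sigma\norm{x}_2+\norm{M_jx}_1.\]
Since $h_m(x)\le(\sigma+2\sqrt n\norm{A}_2)\norm{x}_2$, we have $\Psi_m\le(1+2\sqrt n\,\kappa)^d\,\Psi_0$.

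For all but at most $d$ indices, $b_{j+1}$ lies in the row space of $M_j$, which is also that of $B_j$. Its score is then attained at some $x$ in this space, where
\[\sigma\norm{x}_2\le\norm{B_jx}_2\le\norm{B_jx}_1\le2\norm{M_jx}_1.\]
Thus $h_j(x)\le3\norm{M_jx}_1$, and Lemma~\ref{lem:segment} with \eqref{eq:large} gives $\Psi_{j+1}\ge(1+\frac1{3\alpha})\Psi_j$. By \eqref{eq:count}, $m=\bigO{\alpha d\log(n\kappa)}$.
\end{proof}

\section{Algorithms in the Online Model}\label{sec:online}
An online algorithm must keep or discard each row irrevocably when it arrives. A single sweep is such an algorithm, so we also recover the online sampling results of \cite{CMP16} and \cite[Theorems 3.1 and 4.8]{BDM20}.

\begin{corollary}[Online Row Sampling]\label{cor:online}
Let the rows of $A\in\R^{n\times d}$ arrive online, and let $\sigma$ be the least nonzero singular value of any prefix. Put $\kappa=\max(2,\norm{A}_2/\sigma)$ and $\kappa_F=\max(2,\norm{A}_F/\sigma)$. For each of the three problems there is an online algorithm that, with high probability, approximates every prefix of $A$ and keeps at most the number of rows stated in Theorem~\ref{thm:main}.
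\end{corollary}
\begin{proof}
Consider Algorithm~\ref{alg:main} on the reversed stream with $W=n$, skipping every sweep but the last. This sweep visits the rows of $A$ in their original order, and each decision depends only on the current row and the rows already kept. It can therefore be run online. Lemma~\ref{lem:accuracy} covers all suffixes of the reversed stream, which are the prefixes of $A$, and the three counting arguments apply unchanged.
\end{proof}

\begin{thebibliography}{BDM+20}
\bibitem[BDM+20]{BDM20} V.~Braverman, P.~Drineas, C.~Musco, C.~Musco, J.~Upadhyay, D.~P. Woodruff, and S.~Zhou. Near optimal linear algebra in the online and sliding window models. In \emph{FOCS}, 2020. Numbering follows arXiv:1805.03765.
\bibitem[CCPV11]{CCPV11} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.
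\bibitem[CLV16]{CLV16} D.~Calandriello, A.~Lazaric, and M.~Valko. Analysis of Kelner and Levin graph sparsification algorithm for a streaming setting. arXiv:1609.03769, 2016.
\bibitem[CMM17]{CMM17} M.~B. Cohen, C.~Musco, and C.~Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. In \emph{SODA}, 2017.
\bibitem[CMP16]{CMP16} M.~B. Cohen, C.~Musco, and J.~Pachocki. Online row sampling. In \emph{APPROX/RANDOM}, 2016.
\bibitem[DGIM02]{DGIM02} M.~Datar, A.~Gionis, P.~Indyk, and R.~Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM J. Comput.}, 31(6), 2002.
\bibitem[DRVW06]{DRVW06} A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang. Matrix approximation and projective clustering via volume sampling. \emph{Theory of Computing}, 2, 2006.
\bibitem[GKG+26]{GKG26} G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, and G.~Z\"ocklein. An online sparsification algorithm from the book. arXiv:2607.23098, 2026.
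\bibitem[GS12]{GS12} V.~Guruswami and A.~K. Sinop. Optimal column-based low-rank matrix reconstruction. In \emph{SODA}, 2012.
\bibitem[HO14]{HO14} N.~J.~A. Harvey and N.~Olver. Pipage rounding, pessimistic estimators and matrix concentration. In \emph{SODA}, 2014.
\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58(301), 1963.
\bibitem[KPPS17]{KPPS17} R.~Kyng, J.~Pachocki, R.~Peng, and S.~Sachdeva. A framework for analyzing resparsification algorithms. In \emph{SODA}, 2017.
\bibitem[MM20]{MM20} C.~Musco and C.~Musco. Projection-cost-preserving sketches: Proof strategies and constructions. arXiv:2004.08434, 2020.
\bibitem[Sch87]{Sch87} G.~Schechtman. More on embedding subspaces of $L_p$ in $\ell_r^n$. \emph{Compositio Math.}, 61(2), 1987.
\bibitem[SS11]{SS11} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.}, 40(6), 2011.
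\bibitem[Tro12]{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12(4), 2012.
\bibitem[WY22]{WY22} D.~P. Woodruff and T.~Yasuda. High-dimensional geometric streaming in polynomial space. In \emph{FOCS}, 2022.
\bibitem[WY23]{WY23} D.~P. Woodruff and T.~Yasuda. Online Lewis weight sampling. In \emph{SODA}, 2023. arXiv:2207.08268.
\end{thebibliography}

\end{document}
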